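# Parahoric toroidal compactifications of Siegel moduli from the discriminant ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stroh's theorem on toroidal compactifications, over $\mathbb Z$, of Siegel moduli stacks with parahoric level. The basic compactification is an explicit relative Proj over the Faltings–Chai compactification, built from the discriminant ideal of the universal flag. This Proj commutes with regular base change, so its boundary charts can be read off directly. The charts themselves are computed from the fact that a periodic chain of lattices is a free object.

## 1. Statement

### Notation

Fix a prime $p$ and integers $0<d_1<\dots<d_s\le g$. Put $n=2s+1$, $d_0=0$ and $d_{n-i}=2g-d_i$.

**Flags.** Let $K$ be a finite locally free commutative group scheme of order $p^{2g}$ with a perfect skew-symmetric pairing to $\mu_p$. A *flag* in $K$ is a sequence of finite locally free subgroups
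$$0=H_0\subset H_1\subset\dots\subset H_n=K,\qquad |H_i|=p^{d_i},\qquad H_{n-i}=H_i^\perp .$$
It is determined by its isotropic part $H_1\subset\dots\subset H_s$. Write $\mathrm{Fl}(K)$ for the space of flags. Let $\mathcal A_g$ be the stack over $\mathbb Z$ of principally polarized abelian schemes $A$ of dimension $g$, and put $\mathcal A_{g,0}=\mathrm{Fl}(A[p])$.

**Chains.** A *chain* $Y$ of rank $r$ is an increasing sequence $(Y_i)_{i\in\mathbb Z}$ of lattices in an $r$-dimensional $\mathbb Q$-vector space, with $Y_{i+n}=p^{-1}Y_i$. Put
$$d_i(Y)=d_i-\log_p[Y_i:Y_{-i}]\quad(0\le i\le n),\qquad \Lambda_Y=\sum_i Y_i\,Y_{-i}\subset \mathrm{Sym}^2(Y_0)_{\mathbb Q}.$$
Then $d_0(Y)=0$ and $d_{n-i}(Y)=2(g-r)-d_i(Y)$. Call $Y$ a *cusp* if $d_i(Y)$ is nondecreasing in $i$. A cusp defines two stacks.

- $\mathcal A_Y$ is the parahoric moduli stack $\mathcal A_{g-r,0}$ defined by the numbers $d_i(Y)$, with repetitions allowed.
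- $\mathcal M_Y$ classifies principally polarized 1-motives $M=[Y_0\to\tilde G]$ with $\dim\tilde G=g$, together with a flag in $M[p]$ whose image in the étale quotient $p^{-1}Y_0/Y_0$ is $(Y_i/Y_0)_i$.

**Cones.** For a lattice $X$, let $C(X)$ be the cone of positive semidefinite forms on $X_{\mathbb R}$ with rational radical. Call a subcone *interior* if it contains a definite form. Fix a smooth $\mathrm{GL}_g(\mathbb Z)$-admissible decomposition $\Sigma$ of $C(\mathbb Z^g)$. For $X$ of rank at most $g$, it induces a decomposition $\Sigma_X$ of $C(X)$ through any surjection $\mathbb Z^g\to X$.

Let $V=\mathbb Z^{2g}$ with its standard symplectic form. Fix a flag $E_\bullet$ in $V/pV$, with stabilizer $\Gamma_0\subset\mathrm{GSp}(V)$. For an isotropic direct summand $V'\subset V$:

- $Y(V')$ is the chain with $Y_0=V/V'^\perp$ in which $pY_i/pY_0$ is the image of $E_i$;
- $\Gamma_{V'}\subset\mathrm{GL}(V/V'^\perp)$ is the image of the stabilizer of $V'$ in $\Gamma_0$;
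- $\Gamma_\sigma\subset\Gamma_{V'}$ is the stabilizer of an interior cone $\sigma\subset C(V/V'^\perp)$.

The cones $C(V/V'^\perp)$ glue to a conical complex, on which $\Sigma$ induces a decomposition $\mathfrak S_\Sigma$. Let $\mathfrak S$ be any $\Gamma_0$-stable rational polyhedral refinement of $\mathfrak S_\Sigma$ with $\mathfrak S/\Gamma_0$ finite. Call $\mathfrak S$ *smooth* if on each $C(V/V'^\perp)$ it is smooth for the lattice dual to $\Lambda_{Y(V')}$.

### The theorem

The following is the *Théorème principal* of [St], together with its two precise forms in §3.1 and §3.2 there.

**Theorem A (Stroh).** *There is a canonical algebraic stack $\overline{\mathcal A}^{\mathfrak S}_{g,0}$ with the following properties.*

1. *It is proper over $\mathbb Z$ and contains $\mathcal A_{g,0}$ as a dense open substack. The forgetful map extends to a proper map to the Faltings–Chai compactification $\overline{\mathcal A}^\Sigma_g$, and the preimage of $\mathcal A_g$ is $\mathcal A_{g,0}$.*

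2. *It has a stratification indexed by $\mathfrak S/\Gamma_0$. For $Y=Y(V')$, the stack $\mathcal M_Y$ is a torsor under the torus $\mathrm{Hom}(\Lambda_Y,\mathbb G_m)$ over an abelian scheme over $\mathcal A_Y$. Let $\overline{\mathcal M}^{\mathfrak S}_Y$ be its torus embedding defined by $\mathfrak S$. Let $\widehat{\mathcal M}_{Y,\sigma}$ and $\widehat{\mathcal M}_Y$ be the completions of this embedding along the stratum of an interior cone $\sigma$, and along the union of all such strata. The corresponding completions of $\overline{\mathcal A}^{\mathfrak S}_{g,0}$ are*
$$[\widehat{\mathcal M}_{Y,\sigma}/\Gamma_\sigma]\qquad\text{and}\qquad[\widehat{\mathcal M}_Y/\Gamma_{V'}].$$

3. *It is normal and flat over $\mathbb Z$, with geometrically reduced fibres. Its singularities are products of toric singularities and singularities of the stacks $\mathcal A_{g-r,0}$. If $\mathfrak S$ is smooth, only the latter occur. In that case it is smooth over $\mathbb Z[1/p]$, where the boundary is a relative normal crossings divisor.*

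4. *The universal abelian scheme extends to a semi-abelian scheme $G$, and the universal flag extends to a sequence of quasi-finite flat subgroups of $G[p]$.*

For $\mathfrak S=\mathfrak S_\Sigma$ we write $\overline{\mathcal A}^\Sigma_{g,0}$.

### Earlier proofs

Stroh [St] redoes the construction of Faltings and Chai [FC]. He uses Popescu's theorem to approximate the formal charts while preserving $p$-torsion, controls the approximation by the Kodaira–Spencer map, and glues along an étale groupoid.

Lan [La16] and Madapusi Pera [Ma] avoid approximation by normalizing over auxiliary compactifications of larger dimension with good reduction, obtained from Zarhin's trick. The work then lies in identifying the boundary of the normalization. Lan constructs candidate charts and compares formal completions. Madapusi Pera analyses the complete local rings, a step which he notes is much easier in the PEL case, and obtains the strata from the theory in characteristic zero. Lan [La17] treats projective cone decompositions by blowing up minimal compactifications.

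These results cover many more Shimura varieties than Theorem A, as do the extensions by Wu [Wu] and Mao–Wu [MW] that build on them. The logarithmic construction of [KKN] requires the level to be invertible on the base.

### What is new

The proof is new, and so are two formulas in it.

First, let $\mathfrak d$ be the product of the discriminant ideals of $H_1,\dots,H_s$, and let $f:\mathcal A_{g,0}\to\overline{\mathcal A}_g^\Sigma$ be the forgetful map. Then
$$\overline{\mathcal A}^\Sigma_{g,0}=\mathrm{Proj}\ \bigoplus_{\nu\ge0}\big\{x\in f_*\mathfrak d^\nu:\ x\text{ is integral over }\mathcal O_{\overline{\mathcal A}^\Sigma_g}\big\}.$$
With this definition, the identification of the boundary charts is a single base change, equation (6) below. We need no approximation, no auxiliary moduli space of larger genus, no minimal compactification and no comparison with characteristic zero.

Second, we write the abelian scheme and the torus in part 2 as explicit products (Proposition 2). This replaces the inductive computations of limits and colimits in [St, §1.4].

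Several ideas are borrowed. That $G[p]$ is algebraic on a formal chart is the central observation of [St]. Defining the space first and computing its charts afterwards follows [La16, Ma]. Pinning down a model by an ample sheaf goes back to Matsusaka and Mumford [MM]. The passage from flags to self-dual chains is as in [dJ, St].

## 2. Quoted results

Apart from standard scheme theory and toric geometry, we use the three inputs below. None concerns a compactification with level at $p$.

### 2.1. The interior

By Görtz [Gö], every $\mathcal A_{g,0}$ is flat over $\mathbb Z$ with geometrically reduced fibres. Away from $p$ it is étale over $\mathcal A_g$, so it is normal by Serre's criterion.

### 2.2. 1-motives

See [De, §10] and [FC, III.2]. Let $M=[u:X\to\tilde G]$ be a 1-motive, where $\tilde G$ is an extension of an abelian scheme $A$ by a torus $T$ with character group $X'$. It is equivalent to the following data:

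- homomorphisms $c:X\to A$ and $c':X'\to A^\vee$;
- a bimultiplicative trivialization $\tau(x,x')\in\mathcal P_A(cx,c'x')$ of the Poincaré biextension.

Here $c'$ classifies $\tilde G$, and $\tau$ corresponds to the lift $u$ of $c$. Duality exchanges the two sides. An *isogeny* is a morphism that is an isogeny on tori and on abelian parts, and injective with finite cokernel on lattices.

As an fppf sheaf,
$$M[p]=\{(y,h)\in p^{-1}X\times\tilde G:\ u(py)=ph\}\,/\,\{(x,u(x)):x\in X\}.\tag{1}$$
It is an extension of $p^{-1}X/X$ by $\tilde G[p]$. The Weil pairing between $M[p]$ and $M^\vee[p]$ is perfect, and dual morphisms are adjoint for it. It identifies $T[p]$ with the dual of the étale quotient of $M^\vee[p]$.

Let $X$ have rank $r\le g$, and let $\mathcal M_X$ be the stack of principally polarized 1-motives $[X\to\tilde G]$ with $\dim\tilde G=g$. By the description above, it is a torsor under $\mathrm{Hom}(\mathrm{Sym}^2X,\mathbb G_m)$ over the abelian scheme $\mathcal B_X=\mathrm{Hom}(X,A)$ over $\mathcal A_{g-r}$.

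### 2.3. The compactification without level

See [FC, Theorem IV.5.7]. For torsion points see [FC, III.5 and III.7], for the Weil pairing also [La13, §5.2], and for monodromy forms [FC, III.10].

The stack $\overline{\mathcal A}=\overline{\mathcal A}^\Sigma_g$ is proper and smooth over $\mathbb Z$, its boundary is a relative normal crossings divisor, and the universal abelian scheme extends to a semi-abelian scheme $G$. For a geometric point $x$, let $T_x$ be the torus of $G_x$ and $X_x$ its character group. Each branch of the boundary through $x$ has a *monodromy form* in $C(X_x)$.

Let $\overline{\mathcal M}_X$ be the torus embedding of $\mathcal M_X$ defined by $\Sigma_X$. Let $\widehat{\mathcal M}_X$ be its completion along the union of the strata of interior cones. Take an affine scheme étale over $\overline{\mathcal M}_X$, and complete its ring along the preimage $U_0$ of this union. We call the spectrum $U$ of the completed ring a *chart*. There are maps
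$$\overline{\mathcal A}\xleftarrow{\ \varphi\ }U\xrightarrow{\ \psi\ }\overline{\mathcal M}_X ,$$
where $\varphi$ is given by Mumford's construction. They have the following properties, functorially in $U$ and $X$.

**(F1)** The maps $\varphi$ identify $[\widehat{\mathcal M}_X/\mathrm{GL}(X)]$ with the completion of $\overline{\mathcal A}$ along the locus of toric rank $r$.

**(F2)** We have $\varphi^{-1}(\mathcal A_g)=\psi^{-1}(\mathcal M_X)$. Over this open set $U^\circ$ there is an isomorphism $G[p]\cong M[p]$ respecting Weil pairings. The resulting inclusion $\tilde G[p]\subset G[p]$ extends to an open and closed immersion over $U$, which is an isomorphism over $U_0$.

**(F3)** Suppose $\psi(x)$ lies in the stratum of $\sigma\in\Sigma_X$. Then $X_x$ is the quotient of $X$ by the common radical of $\sigma$, and $T_x[p]=\mathrm{Hom}(X_x,\mu_p)\subset T[p]$. The branches through $x$ are the toric divisors of the rays of $\sigma$, and their monodromy forms are the primitive generators of these rays.

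Property (F1) is often stated one stratum at a time. The form above follows, because a map that matches the strata bijectively and is an isomorphism on the completion along each of them is étale and an equivalence on geometric points.

Recall that a morphism is *regular* if it is flat with geometrically regular fibres. The map $\psi$ is regular by excellence. So is $\varphi$: the stack $\overline{\mathcal A}$ is excellent, every closed point of $U$ lies in $U_0$, and at such points $\varphi$ induces isomorphisms of completed strict local rings by (F1).

By (F1), finitely many of the sets $U_0$ cover $\overline{\mathcal A}$, where $X=0$ accounts for the interior. In particular, the charts form an fpqc cover.

## 3. The discriminant construction

Let $\overline S$ be a locally noetherian Deligne–Mumford stack and $j:S\to\overline S$ an open immersion. Let $K$ be a group scheme with pairing over $S$, as in §1, and write $\pi:\mathcal F=\mathrm{Fl}(K)\to S$.

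The quotients $\mathcal O_K\to\mathcal O_{H_i}$, for $1\le i\le s$, define a closed immersion of $\mathcal F$ into a product of Grassmannians. So $\pi$ is proper, and $\bigotimes_{i=1}^s(\det\mathcal O_{H_i})^{\otimes k_i}$ is $\pi$-ample whenever all $k_i>0$.

The determinant of the trace form is a map $(\det\mathcal O_{H_i})^{\otimes2}\to\mathcal O_{\mathcal F}$. Its image is the discriminant ideal $\mathrm{disc}(H_i)$. The map is an isomorphism away from $p$, where $H_i$ is étale, so it is injective if $\mathcal F$ is flat over $\mathbb Z$. Hence:

> **(D)** If $\mathcal F$ is flat over $\mathbb Z$ and all $k_i>0$, then $\prod_{i=1}^s\mathrm{disc}(H_i)^{k_i}$ is a $\pi$-ample invertible ideal, equal to $\mathcal O$ away from $p$.

Put $\mathfrak d=\prod_{i=1}^s\mathrm{disc}(H_i)$. Let $\mathcal R_0$ be the integral closure of $\mathcal O_{\overline S}$ in $(j\pi)_*\mathcal O_{\mathcal F}$, and define
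$$\mathcal R_\nu=\mathcal R_0\cap(j\pi)_*\mathfrak d^\nu,\qquad P(\overline S,K)=\mathrm{Proj}_{\overline S}\bigoplus_{\nu\ge0}\mathcal R_\nu .$$
The graded algebra is quasi-coherent. We do not assume it is finitely generated.

**Lemma 1.**

(a) *The formation of $P(\overline S,K)$ commutes with regular base change on $\overline S$.*

(b) *Let $\overline\pi:\overline{\mathcal F}\to\overline S$ be proper and representable, with $\overline\pi^{-1}(S)=\mathcal F$. Suppose that:*

- *$\overline{\mathcal F}$ is normal and flat over $\mathbb Z$;*
- *$\mathcal F$ is dense in every fibre of $\overline{\mathcal F}\to\operatorname{Spec}\mathbb Z$;*
- *$\mathfrak d$ extends to a $\overline\pi$-ample invertible ideal $\overline{\mathfrak d}$, equal to $\mathcal O$ away from $p$.*

*Then $P(\overline S,K)=\overline{\mathcal F}$.*

*Proof.* (a) Flag spaces, discriminants, direct images and finite intersections commute with flat base change. Integral closure in an arbitrary algebra commutes with regular base change [EGA, IV 6.14.4].

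(b) We claim that $\mathcal R_\nu=\overline\pi_*\overline{\mathfrak d}^{\,\nu}$. Sections of the right side are integral over $\mathcal O_{\overline S}$, because $\overline\pi_*\mathcal O$ is coherent.

Conversely, a section $x$ of $\mathcal R_\nu$ is integral, so it extends to a function on $\overline{\mathcal F}$ by normality. Again by normality, whether $x$ lies in $\overline{\mathfrak d}^{\,\nu}$ can be tested at the points of codimension one where $\overline{\mathfrak d}\ne\mathcal O$. These are generic points of the fibre at $p$. They lie in $\mathcal F$, where $x\in\mathfrak d^\nu$ by assumption. This proves the claim.

Since $\overline\pi$ is proper and $\overline{\mathfrak d}$ is $\overline\pi$-ample, we have $\overline{\mathcal F}=\mathrm{Proj}\bigoplus_\nu\overline\pi_*\overline{\mathfrak d}^{\,\nu}$. ∎

## 4. Flags on 1-motives

Let $X$ have rank $r\le g$, and let $M$ be the universal 1-motive over $\mathcal M_X$.

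**Proposition 2.** *We have $\mathrm{Fl}(M[p])=\coprod_Y\mathcal M_Y$, where $Y$ runs over the cusps with $Y_0=X$. For each such $Y$ the following hold.*

(a) *$\mathcal M_Y$ is a torsor under $\mathrm{Hom}(\Lambda_Y,\mathbb G_m)$ over an abelian scheme $\mathcal B_Y\to\mathcal A_Y$. This abelian scheme is a product of $r$ members of the universal isogeny chain on $\mathcal A_Y$.*

(b) *The map $\mathcal M_Y\to\mathcal M_X$ lies over an isogeny $\mathcal B_Y\to\mathcal B_X\times_{\mathcal A_{g-r}}\mathcal A_Y$. It is equivariant for the isogeny of tori dual to $\mathrm{Sym}^2X\subset\Lambda_Y$.*

(c) *$H_i\cap\tilde G[p]$ comes from a finite locally free subgroup of $\tilde G[p]$ over $\mathcal B_Y$. For the filtration $T[p]\subset\tilde G[p]\subset M[p]$, the graded pieces of $H_i$ are*
$$\mathrm{Hom}(X/Y_{-i},\mu_p),\qquad H'_i,\qquad Y_i/X,$$
*where $H'_\bullet$ is the universal flag on $\mathcal A_Y$.*

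*Proof.* **Step 1: flags are self-dual chains.** Let $H\subset M[p]$ be a finite locally free subgroup, over any base. Its image in $p^{-1}X/X$ is open and closed, so locally on the base it is $L/X$ for a lattice $L$.

The group $N=H\cap\tilde G[p]$ is open and closed in $H$. The group $H\cap T[p]$ is the annihilator of the image of $H^\perp$ in $p^{-1}X/X$. So both are finite locally free, and $\tilde G/N$ is an extension of an abelian scheme by a torus. By (1), there is a unique homomorphism $v:L\to\tilde G/N$ with
$$H=\{(y,h)\in L\times\tilde G:\ v(y)=h\bmod N\}/X.\tag{2}$$
Put $M/H=[v:L\to\tilde G/N]$. Multiplication by $p$ factors into isogenies
$$M\xrightarrow{\ \alpha\ }M/H\xrightarrow{\ \beta\ }M .$$
Conversely, the middle term of any such factorization has the form $[L\to\tilde G/N]$ with $X\subset L\subset p^{-1}X$ and $N\subset\tilde G[p]$, and (2) recovers $H$.

By (1) and (2), on $p$-torsion we have $H=\ker\alpha=\operatorname{im}\beta$. Adjointness gives $H^\perp=\ker\beta^\vee$. So $H^\perp$ corresponds to the dual factorization.

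A *periodic chain* in an additive category consists of objects $C_i$ for $i\in\mathbb Z$, maps $\iota:C_i\to C_{i+1}$, and isomorphisms $\theta:C_{i+n}\to C_i$ commuting with $\iota$, such that $\theta\iota^n=p$. A chain of lattices is an example, with $\theta=p$.

Given a flag, put $M_i=M/H_i$ and extend periodically. By the above, a flag is the same as:

- a periodic chain of isogenies $M_\bullet$ of the prescribed degrees, with $M_0=M$;
- identifications $M_i^\vee=M_{-i}$ extending the polarization, under which $\iota^\vee=\iota$ and $\theta^\vee=\theta$.

Such identifications are unique, because isogenies can be cancelled. In particular they are symmetric.

The lattices of the $M_i$ form a chain $Y$, locally constant on the base. The torus of $M_i$ has character group $Y_{-i}$. The abelian parts form a self-dual periodic chain $A_\bullet$, which amounts to a flag $H'_\bullet$ in $A[p]$. This gives the graded pieces in (c). Counting orders gives $|H_i'|=p^{d_i(Y)}$. So $Y$ is a cusp, and we obtain the decomposition of $\mathrm{Fl}(M[p])$ and maps $\mathcal M_Y\to\mathcal A_Y$.

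By §2.2, a point of $\mathcal M_Y$ over $A_\bullet$ consists of a morphism of periodic chains $c:Y\to A_\bullet$ and trivializations $\tau_i$ of $(c_i\times c_{-i})^*\mathcal P_{A_i}$ on $Y_i\times Y_{-i}$, such that
$$\tau_{i+1}(y,y')=\tau_i(y,y'),\qquad\tau_{i+n}(y,py')=\tau_i(py,y'),\tag{3}$$
$$\tau_i(y,y')=\tau_{-i}(y',y).\tag{4}$$
Each equation is imposed whenever both sides are defined. The two sides are compared through isomorphisms of biextensions of abelian schemes. Such isomorphisms are unique, hence mutually compatible.

**Step 2: chains of lattices are free.** Choose a basis $e_1,\dots,e_r$ of $X$ adapted to the subspaces $Y_{-i}/pX$ of $X/pX$, for $0\le i\le n$. Let $a_k\in\{0,\dots,n-1\}$ be the largest integer with $e_k\in Y_{-a_k}$. Then
$$Y_i=\bigoplus_k\mathbb Z\,p^{-\lfloor(i+a_k)/n\rfloor}e_k .$$
For every periodic chain $C_\bullet$ of abelian sheaves, evaluation at the $e_k$ gives
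$$\mathrm{Hom}(Y,C_\bullet)=\prod_kC_{-a_k}.\tag{5}$$
Indeed, write $i+a_k=mn+b$ with $0\le b<n$. The $k$-th basis vector of $Y_i$ is $\iota^b\theta^{-m}e_k$, so a morphism with $e_k\mapsto x_k$ must send it to $\iota^b\theta^{-m}x_k$. This rule commutes with $\theta$, and it commutes with $\iota$ because $\iota^n=p\theta^{-1}$.

Thus the morphisms $c$ are parametrized by the abelian scheme
$$\mathcal B_Y=\prod_kA_{-a_k}.$$
The forgetful map to $\mathrm{Hom}(X,A_0)$ is the isogeny $\prod_k\iota^{a_k}$.

Over $\mathcal B_Y$, the maps $c_{-i}:Y_{-i}\to A_i^\vee$ define the periodic chain $\tilde G_\bullet$ of semi-abelian parts. Since $H_i\cap\tilde G[p]=\ker(\tilde G_0\to\tilde G_i)$, this completes (c).

**Step 3: the torsor.** A system $\tau$ satisfying (3) is a lift of $c$ to a morphism $Y\to\tilde G_\bullet$. By (5), this is a free choice of a lift of each $c(e_k)$ to $\tilde G_{-a_k}$.

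The torus of $\tilde G_{-a_k}$ has character group $Y_{a_k}$. This group has basis $(p^{-m_{kl}}e_l)_l$, where
$$m_{kl}=\lfloor(a_k+a_l)/n\rfloor=m_{lk}.$$
So $\tau$ amounts to the $r^2$ values
$$q_{kl}=\tau_{-a_k}(e_k,\,p^{-m_{kl}}e_l),$$
each chosen freely in a $\mathbb G_m$-torsor $\mathcal Q_{kl}$ over $\mathcal B_Y$.

The transposed system $(y,y')\mapsto\tau_{-i}(y',y)$ also satisfies (3). With $m=m_{kl}$, its $(k,l)$ coordinate is, by (3),
$$\tau_{a_k}(p^{-m}e_l,e_k)=\tau_{mn-a_l}(p^{-m}e_l,e_k)=\tau_{-a_l}(e_l,p^{-m}e_k)=q_{lk}.$$
So (4) says that $q_{kl}=q_{lk}$ under canonical isomorphisms $\mathcal Q_{lk}\cong\mathcal Q_{kl}$. The isomorphisms for $(k,l)$ and $(l,k)$ are mutually inverse, since transposition is an involution.

For $k=l$ we have an automorphism of a $\mathbb G_m$-torsor on the abelian scheme $\mathcal B_Y$. It is the identity along the zero section, so it is the identity, and there is no condition on $q_{kk}$. Therefore $\mathcal M_Y=\prod_{k\le l}\mathcal Q_{kl}$ over $\mathcal B_Y$.

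Finally, $\lfloor(a_k+i)/n\rfloor+\lfloor(a_l-i)/n\rfloor\le m_{kl}$, with equality at $i=-a_k$. Hence
$$\Lambda_Y=\bigoplus_{k\le l}\mathbb Z\,p^{-m_{kl}}e_ke_l .$$
Let $\chi\in\mathrm{Hom}(\Lambda_Y,\mathbb G_m)$ act by $\tau_i(y,y')\mapsto\chi(yy')\,\tau_i(y,y')$. The coordinates $q_{kl}$ show that this action is simply transitive. This proves (a), and taking $i=0$ proves (b). ∎

For $g=1$ there are two cusps of rank one, with $m_{11}=0$ and $m_{11}=1$. They give the familiar parameters $q$ and $q^{1/p}$ on $X_0(p)$.

Let $\overline{\mathcal M}_Y$ be the torus embedding of $\mathcal M_Y$ defined by $\Sigma_X$.

**Corollary 3.** $P(\overline{\mathcal M}_X,M[p])=\coprod_Y\overline{\mathcal M}_Y$.

*Proof.* We check the hypotheses of Lemma 1(b). Locally on $\mathcal B_Y$, any torus embedding of $\mathcal M_Y$ is the product of $\mathcal B_Y$ with a toric scheme. By §2.1 it is therefore normal and flat over $\mathbb Z$, with geometrically reduced fibres in which $\mathcal M_Y$ is dense.

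By Proposition 2(b), the map
$$\overline{\mathcal M}_Y\to\overline{\mathcal M}_X\times_{\mathcal A_{g-r}}\mathcal A_Y$$
is finite, and the preimage of $\mathcal M_X$ is $\mathcal M_Y$. In particular $\overline{\mathcal M}_Y$ is proper over $\overline{\mathcal M}_X$.

For an extension $0\to N\to H\to Q\to0$ of finite locally free groups,
$$\mathrm{disc}(H)=\mathrm{disc}(N)^{|Q|}\,\mathrm{disc}(Q)^{|N|}.$$
This is the tower formula for discriminants, applied to the $N$-torsor $H\to Q$ (cf. [Ta, §2.2]). Now $\mathrm{disc}(\mu_p)=(p^p)$, and étale groups have unit discriminant. So Proposition 2(c) gives, on $\mathcal M_Y$,
$$\mathfrak d=p^{e}\prod_{i=1}^s\mathrm{disc}(H_i')^{k_i},\qquad k_i=[Y_i:Y_{-i}]>0,$$
for some $e\ge0$.

By (D), the right side comes from an invertible ideal on $\mathcal A_Y$ that is ample over $\mathcal A_{g-r}$ and trivial away from $p$. Its pullback to $\overline{\mathcal M}_Y$ is an invertible ideal extending $\mathfrak d$. It is ample over $\overline{\mathcal M}_X$ because the map above is finite. ∎

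We also need to translate between cusps and $\Gamma_0$-orbits.

**Lemma 4.** *Up to isomorphism, the cusps are exactly the chains $Y(V')$. Every isomorphism $Y(V')\cong Y(V'')$ is induced by an element of $\Gamma_0$.*

*Proof.* Fix $X$ of rank $r\le g$. Consider pairs $(\rho,E)$, where $\rho:V\to X$ is a surjection with kernel of the form $V'^\perp$, and $E$ is any flag in $V/pV$. Such a pair defines a chain with $Y_0=X$ and $pY_i/pX=F_i:=\rho(E_i)$. Since $\mathrm{Sp}(V)$ is transitive on flags, it suffices to show that this gives a bijection from $\mathrm{Sp}(V)$-orbits of pairs to cusps with $Y_0=X$.

The group $\mathrm{Sp}(V)$ is also transitive on the maps $\rho$. The stabilizer of $\rho$ is a semidirect product of $\mathrm{Sp}_{2g-2r}$ and a split unipotent group, so its $\mathbb Z$-points surject onto its $\mathbb F_p$-points. We may therefore work modulo $p$.

Any two isotropic flags have a common adapted symplectic basis. Applied to $E$ and $V'$, this gives
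$$V/pV=\big((X/pX)^*\oplus X/pX\big)\perp V_1,\qquad E_i=F_{n-i}^\perp\oplus F_i\oplus E_i' .$$
Here $\rho$ is the projection to $X/pX$, and $E'$ is a self-dual flag in the symplectic space $V_1$ with $\dim E'_i=d_i(Y)$. So $Y$ is a cusp, and it determines the pair up to isomorphism. Conversely, the same formulas produce a pair from any cusp. ∎

Consequently $\mathfrak S$ assigns to every cusp $Y$ a decomposition $\mathfrak S_Y$ of $C(Y_0)$, compatibly with isomorphisms and with torsion-free quotients of $Y_0$. Moreover $\Gamma_{V'}=\mathrm{Aut}\,Y(V')$, and $\mathfrak S/\Gamma_0$ is the set of isomorphism classes of pairs $(Y,\sigma)$ with $\sigma\in\mathfrak S_Y$ interior.

## 5. Proof of Theorem A

### Step 1: the construction for $\mathfrak S=\mathfrak S_\Sigma$

Define
$$\overline{\mathcal A}^\Sigma_{g,0}=P\big(\overline{\mathcal A},\,G[p]|_{\mathcal A_g}\big).$$
No choice is involved. By §2.1 and (D), its restriction over $\mathcal A_g$ is $\mathcal A_{g,0}$.

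Let $U$ be a chart. By (F2), $P(U,G[p]|_{U^\circ})=P(U,M[p])$. Apply Lemma 1(a) to $\varphi$ on the left and to $\psi$ on the right, and use Corollary 3. For $\mathfrak S=\mathfrak S_\Sigma$ this gives
$$\boxed{\ \overline{\mathcal A}^{\mathfrak S}_{g,0}\times_{\overline{\mathcal A}}U\ \cong\ \coprod_{Y_0=X}\overline{\mathcal M}^{\mathfrak S}_Y\times_{\overline{\mathcal M}_X}U\ }\tag{6}$$
extending the isomorphism of flag spaces over $U^\circ$.

### Step 2: (6) implies parts 1–3, for any $\mathfrak S$

The right side of (6) is proper over $U$. By fpqc descent, $\overline{\mathcal A}^{\mathfrak S}_{g,0}$ is proper over $\overline{\mathcal A}$, hence over $\mathbb Z$.

Normality, flatness over $\mathbb Z$, reducedness of the fibres and density of the interior all hold for $\overline{\mathcal M}^{\mathfrak S}_Y$, as we saw in Corollary 3. These properties ascend along regular maps and descend along fpqc covers. So they hold for $\overline{\mathcal A}^{\mathfrak S}_{g,0}$. The fibres are geometrically reduced because prime fields are perfect.

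By density, (6) is determined by its restriction over $U^\circ$. It is therefore compatible with maps of charts and with $\mathrm{GL}(X)$. Complete (6) along $U_0$ and descend using (F1). The completion of $\overline{\mathcal A}^{\mathfrak S}_{g,0}$ along the locus of toric rank $r$ is then
$$\Big[\coprod_{Y_0=X}\widehat{\mathcal M}_Y\Big/\mathrm{GL}(X)\Big]=\coprod_{Y/\cong}\big[\widehat{\mathcal M}_Y/\mathrm{Aut}\,Y\big].$$
Define the strata to be the images of the toric strata. By Lemma 4 they are indexed by $\mathfrak S/\Gamma_0$, and $\mathrm{Aut}\,Y(V')=\Gamma_{V'}$. Completing further along one stratum gives $[\widehat{\mathcal M}_{Y,\sigma}/\Gamma_\sigma]$. With Proposition 2(a), this proves part 2.

In particular, the completed strict local rings along the $\sigma$-stratum are completed strict local rings of
$$\mathcal A_Y\times\mathbb A^{r(g-r)}\times\operatorname{Spec}\mathbb Z[\Lambda_Y\cap\sigma^\vee],$$
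and the boundary corresponds to the toric boundary. Since $\mathcal A_Y$ is smooth over $\mathbb Z[1/p]$, this gives the rest of part 3.

### Step 3: extension of the flag

Pull $G$ back to $\overline{\mathcal A}^\Sigma_{g,0}$, and let $\overline H_i$ be the schematic closure of $H_i$ in the quasi-finite group $G[p]$. Schematic closure commutes with flat base change.

Over a chart, $\overline H_i\cap\tilde G[p]$ is the closure of $H_i\cap\tilde G[p]$. The latter group already has a finite flat extension, pulled back from $\mathcal B_Y$ by Proposition 2(c). Since the interior is schematically dense, the closure equals this extension.

By (F2), $\tilde G[p]$ is open in $G[p]$ and contains every fibre over $U_0$. The sets $U_0$ cover $\overline{\mathcal A}$, so $\overline H_i$ is flat. A flat closure of a subgroup is a subgroup.

This proves part 4, and with it Theorem A for $\mathfrak S_\Sigma$. For general $\mathfrak S$, part 4 will follow by pullback.

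### Step 4: refinements

It remains to construct, for general $\mathfrak S$, a modification of $\overline{\mathcal A}^\Sigma_{g,0}$ satisfying (6). We use the usual toric modification. The point to check is that the subdivision to be used at each point is intrinsic.

Let $y$ be a geometric point of $\overline{\mathcal A}^\Sigma_{g,0}$. Define a chain $Y^y$ with $Y^y_0=X_y$ by
$$\overline H_{i,y}\cap T_y[p]=\mathrm{Hom}(X_y/Y^y_{-i},\mu_p)\qquad(0\le i\le n).$$
Let $\sigma_y\subset C(X_y)$ be spanned by the monodromy forms of the branches through the image of $y$ in $\overline{\mathcal A}$.

Suppose $y$ comes from a point of (6) over the $\sigma$-stratum of $\overline{\mathcal M}_Y$, where $\sigma$ need not be interior. By (F3), Step 3 and Proposition 2(c), the chain $Y^y$ is the image of $Y$ under $X\to X_y$, and $\sigma_y=\sigma$. So $Y^y$ is a cusp, and the subdivision $\Delta_y=\mathfrak S_{Y^y}|_{\sigma_y}$, which depends only on $y$, satisfies
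$$\Delta_y=\mathfrak S_Y|_\sigma .\tag{7}$$

*Local construction.* Choose an affine étale neighbourhood of the image of $y$ in $\overline{\mathcal A}$ on which the boundary is a strict normal crossings divisor $z_1\cdots z_m=0$, with all $z_j(y)=0$. Let $W$ be its pullback to $\overline{\mathcal A}^\Sigma_{g,0}$.

The branches identify $\sigma_y$ with $\mathbb R_{\ge0}^m$. For $w\in W$, they identify $\sigma_w$ with the face spanned by the indices $j$ with $z_j(w)=0$. Consider the set of $w$ for which $\Delta_w$ is the restriction of $\Delta_y$. By (7), its preimage over every chart is open. The charts form an fpqc cover, so the set is open. Shrink $W$ to it.

The fan $\Delta_y$ defines a proper birational toric map $\mathbb T\to\mathbb A^m$. Let $W'$ be the normalization of the closure of the interior of $W$ in $W\times_{z,\mathbb A^m}\mathbb T$. It is proper over $W$.

*Gluing.* Near a point $w$, the modification $W'\to W$ depends only on $\Delta_w$ and on the $z_j$ vanishing at $w$. These $z_j$ are unique up to order and units, and units do not matter because $\mathbb T\to\mathbb A^m$ is equivariant.

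So any two of these modifications are locally isomorphic on their overlap, by isomorphisms that are the identity on the interior. Such isomorphisms are unique by density. By étale descent, the $W'$ glue to a canonical proper representable map
$$\overline{\mathcal A}^{\mathfrak S}_{g,0}\to\overline{\mathcal A}^\Sigma_{g,0},$$
which is an isomorphism over $\mathcal A_{g,0}$.

*Charts.* Closure and normalization commute with regular base change. By (7), the modification over a chart is therefore obtained by applying the same recipe to $\overline{\mathcal M}_Y$, with the fan $\mathfrak S_Y$ and the toric coordinates of $\overline{\mathcal M}_X$.

The result is $\overline{\mathcal M}^{\mathfrak S}_Y$. Indeed, this stack is normal and contains $\mathcal M_Y$ as a dense open. It is finite over the fibre product in the recipe, because $\mathrm{Sym}^2X$ has finite index in $\Lambda_Y$. So (6) holds for $\mathfrak S$, and Step 2 completes the proof. ∎

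**Remark (incidence of strata).** A point of $W'$ over $w$ determines a cone of $\Delta_w$, and its stratum is the isomorphism class of $Y^w$ with this cone. By (7), the isomorphism (6) therefore respects strata over all of $U$, and not only over $U_0$. Since $\varphi$ and $\psi$ are flat, the closure of the $\sigma$-stratum is the union of the strata of the cones having a $\Gamma_0$-translate of $\sigma$ as a face.

**Remark (comparison).** Our $\overline{\mathcal A}^\Sigma_{g,0}$ is the stack constructed in [St]. By Lemma 1(a) and Corollary 3, Stroh's atlas with level is the pullback of our stack to his atlas of $\overline{\mathcal A}$. In both constructions, the groupoid on this atlas is obtained by normalization from the groupoid on the interior.
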